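# THE FOREST COMPOSITION RULE BY A CHANGE OF VARIABLES

Claude

*Autonomous unpublished manuscript*

Pitman and Winkel showed that wrapping a binary$(\mu,\theta)$ forest around an independent binary$(\lambda,\mu)$ forest produces a binary$(\lambda,\theta)$ forest. We prove this by multiplying two densities. The density of such a forest depends only on its number of leaves, its floor length and its perimeter. Wrapping preserves Lebesgue measure and identifies the floor of one forest with the perimeter of the other, so the product telescopes. The same calculation gives the law of the leaf colors, and from it the independent increments of the Brownian forest.

*AMS subject classifications.* 60J80, 60J65.

*Key words and phrases.* Binary Galton–Watson forest, composition rule, leaf coloring, Harris path, Brownian forest.

**1. Introduction.** Let $0\le\lambda<\mu$. A *binary$(\lambda,\mu)$ tree* is a plane tree grown from a single branch. Each branch has an exponential length of rate $2\mu$. It ends in a *branch point*, carrying a left and a right branch, with probability $(\mu-\lambda)/2\mu$, and otherwise in a *leaf*. All these choices are independent. The mean offspring number is at most one, and the tree is a.s. finite. A *binary$(\lambda,\mu)$ forest* has independent copies of this tree standing on the *floor* $[0,\infty)$, with *roots* forming a Poisson process of rate $\mu-\lambda$.

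These trees occur in random walks and Brownian paths; see Le Gall [6], Neveu and Pitman [8] and Shapiro [11], and the account in Pitman [9]. To describe how they grow as a Brownian path is sampled more densely, Pitman and Winkel [10] used the following operation.

*Depth-first search* (DFS) of a forest starts at the floor point $0$ and moves to the right at unit speed. It goes around every tree it meets, up the left side of each branch and later down the right side. The *composition* of a black forest $\mathcal F$ with a red forest $\mathcal G$ is formed by attaching each tree of $\mathcal G$, rooted at $t$ say, to the point of $\mathcal F$ that DFS visits at time $t$. If that point lies on a branch, the tree goes on the side being visited.

THEOREM 1 (Forest composition rule [10]). *Let $0\le\lambda<\mu<\theta$. If $\mathcal F\sim\mathrm{binary}(\lambda,\mu)$ and $\mathcal G\sim\mathrm{binary}(\mu,\theta)$ are independent, then their composition has the* binary$(\lambda,\theta)$ *law.*

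There are three proofs in [10]. Two rest on Williams type path decompositions. The elementary one shows that the composite forest regenerates after each tree, finds the joint law of the fragments into which black branches are cut, derives two-type branching probabilities, and finally compares the probabilities of colored shapes. The extensions to multiple branching by Duquesne and Winkel [4] and by Cao and Winkel [3] also go through two-type branching.

In Section 2 we compare densities of whole forests, with lengths and root positions included. This removes the need for regeneration, for the law of the fragments and for the two-type process. The proof uses only the definitions and a triangular linear change of variables. Sections 3 and 4 are not needed for Theorem 1. They show that the same density formula yields the random walk representation of these forests and the Brownian form of the composition rule.

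The closest antecedent of our argument is the comparison of colored shapes in [10], Proposition 1, from which we take the idea of coloring the leaves. Lebesgue measure on trees with branch lengths is Le Gall's uniform measure [7], and tree densities depending only on total length appear in Aldous [1]. Related product weights for zigzag excursions are used by Armendáriz, Blanc, Ferrari and Gabrielli [2]. What we add is the observation that composition preserves Lebesgue measure and makes the densities telescope.

**2. Forest composition.** A *forest over* $[0,x]$ consists of the floor $[0,x]$ and finitely many finite plane binary trees, with positive branch lengths and distinct roots in $(0,x)$. For such a forest $f$, let $n(f)$ be the number of leaves and $|f|$ the total branch length. The *perimeter*

$$\ell(f)=x+2|f|$$

is the time DFS takes to traverse $f$.

The *shape* of $f$ is its ordered list of trees with lengths forgotten, and its *vertices* are its roots, branch points and leaves. Let $d_f(v)$ be the distance from the floor point $0$ to $v$, measured along the floor and the branches. The distances of the vertices are coordinates on the set of forests of a given shape. We write $df$ for Lebesgue measure in these coordinates, summed over the countably many shapes, with unit mass on the forest without trees. Each branch length is the coordinate of a vertex minus that of its parent, so $df$ is also Lebesgue measure in the root positions and branch lengths.

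LEMMA 1. *The part of a* binary$(\lambda,\mu)$ *forest over $[0,x]$ has law*

$$(\mu^2-\lambda^2)^{n(f)}\,e^{\lambda x-\mu\ell(f)}\,df. \tag{1}$$

PROOF. Suppose $f$ has $m$ trees and $n$ leaves, and hence $n-m$ branch points. The ordered roots contribute the Poisson density $(\mu-\lambda)^m e^{-(\mu-\lambda)x}$. A branch of length $a$ contributes $(\mu-\lambda)e^{-2\mu a}$ if it ends in a branch point, and $(\mu+\lambda)e^{-2\mu a}$ if it ends in a leaf. The product is $(\mu-\lambda)^n(\mu+\lambda)^n e^{-(\mu-\lambda)x-2\mu|f|}$. □

Now consider pairs $(f,g)$ in which $f$ is a forest over $[0,x]$ and $g$ is a forest over $[0,\ell(f)]$. We require that the roots of $g$ land at distinct points of $f$, none of them a vertex. For each $f$ this excludes only a $dg$-null set. The composition $h$ is then a *colored forest* over $[0,x]$, that is, a forest with each leaf marked black or red. We write $dh$ for Lebesgue measure summed over shapes and colorings.

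LEMMA 2. *Composition $(f,g)\mapsto h$ is a bijection from these pairs onto the colored forests over $[0,x]$. It carries $df\,dg$ to $dh$, and $\ell(h)=\ell(g)$.*

PROOF. Given a colored forest $h$, the only possible $f$ is the subforest spanned by the floor and the black leaves. The rest of $h$ consists of trees with red leaves, each attached to the floor or to one side of a branch of $f$. The point and side of attachment specify exactly one DFS time of $f$, which must be the root of that tree in $g$. This constructs the inverse map. Also, $\ell(h)=x+2|f|+2|g|=\ell(g)$.

Fix the shape and coloring of $h$. This fixes the shapes of $f$ and $g$, and the floor segment or side of a branch on which each root $r$ of $g$ lands. While DFS of $f$ runs along that segment or side, its distance from $0$ at time $t$ is $c_r\pm t$. The sign is fixed, and $c_r$ is a linear function of the coordinates of $f$. The vertices of $h$ are those of $f$ together with those of $g$, and their coordinates are

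$$
\begin{aligned}
d_h(v)&=d_f(v) &&\text{for a vertex } v \text{ of } f,\\
d_h(r)&=c_r\pm d_g(r) &&\text{for a root } r \text{ of } g,\\
d_h(w)&=d_h(r)-d_g(r)+d_g(w) &&\text{for a vertex } w \text{ of } g \text{ above the root } r.
\end{aligned}
$$

With the vertices listed in this order, the map is linear and triangular with diagonal entries $\pm1$. It therefore preserves Lebesgue measure. □

Theorem 1 follows by forgetting the colors in the next statement, which is Proposition 1 of [10].

PROPOSITION 1. *In the setting of Theorem 1, the composition is distributed as a* binary$(\lambda,\theta)$ *forest in which each leaf is independently colored black with probability $p=(\mu^2-\lambda^2)/(\theta^2-\lambda^2)$, and red otherwise.*

PROOF. Fix $x>0$. The part $h$ of the composition over $[0,x]$ is composed of the part $f$ of $\mathcal F$ over $[0,x]$ and the part $g$ of $\mathcal G$ over $[0,\ell(f)]$. By independence, Lemma 1 applies to $g$ conditionally on $f$, with floor length $\ell(f)$. So $(f,g)$ has law

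$$(\mu^2-\lambda^2)^{n(f)}e^{\lambda x-\mu\ell(f)}\cdot(\theta^2-\mu^2)^{n(g)}e^{\mu\ell(f)-\theta\ell(g)}\,df\,dg .$$

The terms $\mu\ell(f)$ cancel. By Lemma 2, with $k$ the number of black leaves, $h$ has law

$$p^{k}(1-p)^{n(h)-k}\cdot(\theta^2-\lambda^2)^{n(h)}e^{\lambda x-\theta\ell(h)}\,dh .$$

This is the probability of the coloring times the binary$(\lambda,\theta)$ law (1). Since $x$ is arbitrary, the result follows. □

**3. Harris paths.** The *Harris path* of a forest, named after [5], starts at $0$. It has slope $+1$ while DFS climbs a branch, and slope $-1$ while DFS descends a branch or moves along the floor. The path first reaches $-x$ when DFS reaches the floor point $x$. Its local maxima correspond to the leaves, and its local minima to the roots and branch points. A vertex $v$ of the tree with root $r$ gives an extremum at level

$$d_f(v)-2d_f(r). \tag{2}$$

Conversely, take a zigzag path that starts with a fall, is unbounded below and has its local minima at distinct levels. It codes a unique forest. The trees correspond to the excursions above the past minimum, and the branch points are found by splitting each excursion recursively at its lowest interior local minimum.

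The following is Proposition 2 of [10]. The critical case is due to [6, 8], and it is remarked in [10] that densities can be used to pass from that case to the general one. Formula (1) treats all cases at once.

PROPOSITION 2. *Let $0\le\lambda<\mu$. A path that alternates independent* exponential$(\mu-\lambda)$ *falls and* exponential$(\mu+\lambda)$ *rises, beginning with a fall, codes a* binary$(\lambda,\mu)$ *forest.*

PROOF. The mean rise is at most the mean fall, so the path a.s. reaches any level $-x$. Stop it there, and let $f$ be the forest over $[0,x]$ that it codes. The stopped path consists of $n=n(f)$ complete falls, $n$ rises and a last, incomplete fall. Its total descent $D$ and total ascent $U$ satisfy $D-U=x$ and $D+U=\ell(f)$. The last fall contributes an exponential tail probability, so the density in the lengths of the $2n$ complete steps is

$$(\mu-\lambda)^n(\mu+\lambda)^n e^{-(\mu-\lambda)D-(\mu+\lambda)U}=(\mu^2-\lambda^2)^n e^{\lambda x-\mu\ell(f)}.$$

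The change from step lengths to levels of extrema is triangular with diagonal entries $\pm1$. By (2), with the roots listed first, so is the change from these levels to the coordinates $d_f(v)$. Hence $f$ has law (1). □

**4. The forest growth process in Brownian motion.** Let $B$ be a standard Brownian motion, and take an independent unit rate Poisson process of points $(t,u)$ in $(0,\infty)^2$. For $\theta>0$, let $T_1<T_2<\cdots$ be the times $t$ of the points with $u\le\theta^2/2$. Let $\mathcal F^\theta$ be the forest whose Harris path starts at $0$ and has successive extrema

$$\min_{[0,T_1]}B,\quad B_{T_1},\quad \min_{[T_1,T_2]}B,\quad B_{T_2},\quad\ldots,$$

and let $\mathcal F^0$ be the bare floor. Each leaf of $\mathcal F^\theta$ comes from a point $(t,u)$, and we call $u$ its *mark*.

For $0\le\mu<\theta$, color a leaf of $\mathcal F^\theta$ black if its mark is at most $\mu^2/2$, and red otherwise. Attaching a red tree inserts into a Harris path an excursion above the current level. This changes neither the levels of the black leaves nor the minima before and between them. So the subforest spanned by the floor and the black leaves is $\mathcal F^\mu$. By Lemma 2, with $x\to\infty$, there is a unique red forest $\mathcal F^{\mu,\theta}$ whose wrapping around $\mathcal F^\mu$ gives the colored forest $\mathcal F^\theta$. It is called the *increment* from $\mu$ to $\theta$.

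THEOREM 2 ([10], Theorem 4). *For $0=\theta_0<\theta_1<\cdots<\theta_m$, the increments $\mathcal F^{\theta_{i-1},\theta_i}$, $1\le i\le m$, are independent, with respective laws* binary$(\theta_{i-1},\theta_i)$.

PROOF. By the reflection principle, for fixed $t$ the pair $(-\min_{[0,t]}B,\ B_t-\min_{[0,t]}B)$ has density $2q_{a+b}(t)$ at $(a,b)\in(0,\infty)^2$. Here $q_c(t)=c(2\pi t^3)^{-1/2}e^{-c^2/2t}$ is the density of the first passage time to $c$, whose Laplace transform at $\theta^2/2$ is $e^{-\theta c}$. At the independent exponential time $T_1$ the pair therefore has density

$$\int_0^\infty \tfrac12\theta^2e^{-\theta^2t/2}\,2q_{a+b}(t)\,dt=\theta^2e^{-\theta(a+b)}.$$

By the Markov property at $T_1,T_2,\ldots$, all falls and rises are independent and exponential$(\theta)$. Proposition 2 shows that $\mathcal F^{0,\theta}=\mathcal F^\theta$ is binary$(0,\theta)$, a fact that goes back to [11]. This settles the case $m=1$.

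For $m\ge2$, put $\mu=\theta_{m-1}$ and $\theta=\theta_m$. Given $\mathcal F^\theta$, the marks are independent and uniform on $[0,\theta^2/2]$, so the leaves are independently black with probability $\mu^2/\theta^2$. Proposition 1 with $\lambda=0$, together with the injectivity in Lemma 2, shows that $\mathcal F^{\mu,\theta}$ is binary$(\mu,\theta)$ and independent of $\mathcal F^\mu$. Given both forests, the marks of the black leaves, in DFS order, are independent and uniform on $[0,\mu^2/2]$. Thus $\mathcal F^{\mu,\theta}$ is independent of $\mathcal F^\mu$ together with its marks. These determine the first $m-1$ increments, and induction on $m$ completes the proof. □
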